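\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\pure}{pure}
\DeclareMathOperator{\lk}{lk}

\title{On the fundamental group of a boolean representable\\
simplicial complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Margolis, Rhodes and Silva which
identifies the fundamental group of a boolean representable simplicial complex
as a free group of explicit rank. The complex retracts onto a complete
multipartite graph, and this graph carries the whole group. The same two lemmas
yield their theorems on homotopy type and shellability in dimension 2.
\end{abstract}

\section{Introduction}

Boolean representations were introduced by Izhakian and Rhodes \cite{IR}, and
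the theory of boolean representable simplicial complexes (BRSCs) is developed in
the book of Rhodes and Silva \cite{RS}. These complexes include all matroids.
A matroid of dimension at least 2 is simply connected, but a BRSC need not be.

Margolis, Rhodes and Silva proved that the fundamental group of a BRSC is free,
and expressed its rank, in dimension at least 2, through the components of the
graph of flats \cite[Theorem 3.3]{MRS}. They later treated truncations of BRSCs
as well \cite[Section 8]{MRS2}. The proof in \cite{MRS}, which is the simplest
earlier one known to us, transforms the edge-path presentation. It uses a case
analysis to kill certain generators, two inductions on distance in the graph of
flats, and a comparison of the normal closures of two sets of relators.

The proof given here needs no presentation. We retract the complex onto a graph
$G$, so that $\pi_1(G)$ embeds in its fundamental group. We then show that,
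starting from $G$ with some trees attached, one reaches every edge by repeatedly
adding the third side of a 2-face. Hence the embedding is onto, and the rank is
a count of edges in $G$. The case analysis and the inductions on distance
disappear because we work with \emph{maximal} proper flats, no one of which
contains another.

Several ingredients come from \cite{MRS}: the choice of representatives in the
components, a spanning tree with two centres, and the idea of sliding one end of
an edge through a component. The edges that we count also index the free basis
found there. Completing triangles is an instance of the weak saturation of
Bollob\'as \cite{Bol}. It was used to prove simple connectivity by Kor\'andi,
Peled and Sudakov \cite{KPS} (see also \cite{CPSTZ}), and was related to
collapsibility and shellability by Tancer and Tyomkyn \cite{TT}.

Section 2 derives what we need about flats from the definitions, and Section 3
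proves the theorem. Section 4, on which that proof does not depend, recovers the
two other main theorems of \cite{MRS}, both about dimension 2. There we avoid
Wall's theorem on 2-complexes with free fundamental group \cite{Wal} and the
shellability results of \cite{RS}, on which the original proofs rely.

\section{Preliminaries}

Let $\cH=(V,H)$ be a finite simplicial complex, with vertex set $V$ and set of
faces $H$; all singletons are faces. We abbreviate $\{p,q\}$ to $pq$, and
likewise for triples. An \emph{edge} is a face with two vertices, and the
\emph{sides} of a 2-face are the three edges it contains. For $E\subseteq V$,
the faces contained in $E$ form the subcomplex $\cH|_E$. Maps are written on the
right, and topological terms refer to the geometric realization.

A set $X$ of columns of a matrix with entries in $\{0,1\}$ is
\emph{independent} if $X$ and some $|X|$ rows, both suitably ordered, form a
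lower unitriangular matrix. The complex $\cH$ is \emph{boolean representable} if
its faces are the independent sets of such a matrix with column set $V$.

A set $E\subseteq V$ is a \emph{flat} if $I\cup\{v\}\in H$ for every face
$I\subseteq E$ and every $v\in V\setminus E$. It is \emph{proper} if $E\neq V$,
and a maximal proper flat will be called a \emph{hyperplane}. The \emph{graph of
flats} $\Gamma$ has vertex set $V$, two distinct vertices being adjacent when
some proper flat contains both. By a \emph{component} we always mean the vertex
set of a connected component of $\Gamma$. Thus every proper flat lies within one
component. A component is \emph{nontrivial} if it contains an edge of $\cH$, and
\emph{trivial} otherwise; in \cite{MRS} these are called $H$-nontrivial and
$H$-trivial. The word ``edge'' will never refer to $\Gamma$.

Parts (i) and (ii) below are known (see \cite[Section 5.2]{RS} and
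\cite[Lemma 3.2]{MRS}), but we include their proofs.

\begin{lemma}\label{flats}
Let $\cH$ be a BRSC of dimension $\geq 2$. Then:
\begin{itemize}
\item[(i)] for every nonempty face $X$, some flat omits exactly one vertex
of $X$;
\item[(ii)] any two vertices in different components form an edge;
\item[(iii)] if $E$ is a hyperplane in a nontrivial component, then $\cH|_E$ is
connected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a matrix representing $\cH$, the set $Z$ of columns on which a given row
vanishes is a flat. Indeed, if $I\subseteq Z$ is a face and $v\notin Z$, then a
lower unitriangular matrix for $I$ becomes one for $I\cup\{v\}$ when we place
the given row on top and the column $v$ on the left. Now use the top row of a
lower unitriangular matrix for $X$.

(ii) Write $p\,\eta\,q$ if $p$ and $q$ belong to the same flats. By (i) and the
definition of a flat, two vertices form an edge if and only if they lie in
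different $\eta$-classes. It follows that each $\eta$-class is a flat, and it is
proper because $\cH$ has an edge. So two vertices which do not form an edge lie
in the same component.

(iii) If $E$ meets at least two $\eta$-classes, then the 1-skeleton of $\cH|_E$
is complete multipartite with at least two parts, hence connected. Otherwise $E$
contains no edge, and every proper flat meeting $E$ contains $E$ and so equals
$E$. This would make $E$ a trivial component.
\end{proof}

\section{The fundamental group}

Complexes of dimension at most 1 are graphs, whose fundamental groups are free.
So let $\cH=(V,H)$ be a BRSC of dimension $\geq 2$. By Lemma \ref{flats}(i),
applied to a 2-face, some hyperplane $F$ contains an edge. Fix $F$, together
with vertices $z\in F$ and $w\notin F$.

Choose a representative vertex in each nontrivial component, taking $z$ in the
one which contains $F$. Let $\rho:V\to V$ send each nontrivial component to its
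representative and fix all other vertices. Let $G$ be the graph on $W=V\rho$ in
which two vertices are joined when they lie in different components. By
Lemma~\ref{flats}(ii), $G$ is a subcomplex of $\cH$.

\begin{lemma}\label{retract}
The map $\rho$ is a simplicial retraction of $\cH$ onto $G$.
\end{lemma}

\begin{proof}
Clearly $\rho$ fixes $W$. An edge either lies in a nontrivial component, and is
sent to a vertex, or joins two components, and is sent to an edge of $G$. In a
larger face, all vertices but one lie in a proper flat by Lemma \ref{flats}(i),
hence in a single component, which is nontrivial. So the face has the same image
as one of its edges.
\end{proof}

Since $F$ is a flat, the pairs
$$T=\{zv\mid v\in V\setminus F\}\cup\{pw\mid p\in F\}$$
are edges. They form a spanning tree, so $\cH$ is connected. Let $K=G\cup T$. We
have $W\cap F=\{z\}$, and $z$ is joined in $G$ to every other vertex of $W$.
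Hence $K$ is obtained from $G$ by attaching pendant edges: first $zv$ for
$v\notin F\cup W$, then $pw$ for $p\in F\setminus\{z\}$. In particular, $K$
deformation retracts onto $G$.

Call a set $R$ of edges \emph{saturated} if, whenever two sides of a 2-face
belong to $R$, so does the third.

\begin{lemma}\label{sat}
A saturated set $R$ which contains the edges of $K$ contains all edges of $\cH$.
\end{lemma}

\begin{proof}
Call a set of vertices \emph{good} if every edge it contains belongs to $R$. In
particular, $pq$ is good whenever it is not an edge, including when $p=q$. We
make two observations about a hyperplane $E$.
\begin{itemize}
\item[(a)] If there is a vertex $v\notin E$ such that $pv$ is good for all
$p\in E$, then $E$ is good.
\item[(b)] If $E$ is good and lies in a nontrivial component, then for all
$p,q\in E$ and $v\in V$, the set $pv$ is good if and only if $qv$ is good.
\end{itemize}
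For (a), each edge $pq\subseteq E$ is a side of the 2-face $pqv$, whose other
sides are in $R$. In (b), both sets are good if $v\in E$. If $v\notin E$, then
by Lemma \ref{flats}(iii) it suffices to treat the case where $pq$ is an edge.
Then $pqv$ is a 2-face with $pq\in R$, so $pv\in R$ if and only if $qv\in R$.

Since $T\subseteq R$, (a) with $v=w$ shows that $F$ is good. Thus $zv$ is good
for every $v\in V$, since either $zv\subseteq F$ or $zv\in T$. By (b), every
pair meeting $F$ is good. Any other hyperplane omits some vertex $v\in F$, by
maximality of $F$, and so is good by (a). Hence all hyperplanes are good.

Applying (b) along a path in $\Gamma$ from $p$ to $p\rho$ (of length zero if the
component of $p$ is trivial), we see that $pv$ is good if and only if
$\{p\rho,v\}$ is good. Using this once for each end, an edge $pq$ is good if and
only if $\{p\rho,q\rho\}$ is good. The latter set is a vertex or an edge of $G$
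by Lemma \ref{retract}, so it is good.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{MRS}}]\label{main}
Let $\cH$ be a BRSC of dimension $\geq 2$ whose graph of flats has $s$
nontrivial components and $r$ trivial components, the latter of sizes
$f_1,\ldots,f_r$. Put $f=f_1+\cdots+f_r$. Then $\pi_1(\cH)$ is free of rank
$$\binom{s+f-1}{2}-\sum_{i=1}^r\binom{f_i}{2}
\;=\;\binom{s-1}{2}+(s-1)f+\sum_{1\leq i<j\leq r}f_if_j.$$
\end{theorem}

\begin{proof}
The homomorphism $\pi_1(G,z)\to\pi_1(\cH,z)$ induced by inclusion is injective
by Lemma \ref{retract}. Consider the edges which are homotopic in $\cH$, with
ends fixed, to a path in $K$. They form a saturated set, since a side of a
2-face is homotopic to the path along the other two sides. By Lemma \ref{sat},
all edges have this property. Every loop at $z$ is homotopic to a loop of edges,
hence to a loop in $K$, hence to a loop in $G$. Therefore
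$\pi_1(\cH)\cong\pi_1(G)$.

The edges of $G$ at $z$ form a spanning tree of $G$. So $\pi_1(G)$ is free, with
one generator for each pair of vertices of $W\setminus\{z\}$ lying in different
components. The set $W\setminus\{z\}$ consists of $s-1$ representatives and the
$f$ vertices of the trivial components. Discarding the pairs inside a trivial
component gives the first expression. Sorting the remaining pairs according to
whether they contain two, one or no representatives gives the second.
\end{proof}

\section{Homotopy type and shellability in dimension 2}

We keep the notation of Section 3. Adding the third side of a 2-face, together
with the face itself, preserves the homotopy type. This gives a direct proof of
the next result.

\begin{theorem}[{\cite[Theorem 3.6]{MRS}}]
A BRSC $\cH$ of dimension $2$ is homotopy equivalent to a wedge of $1$-spheres
and $2$-spheres. In particular, its homology groups are free abelian.
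\end{theorem}

\begin{proof}
Start with $K$ and, as long as some 2-face has exactly two sides present, add
this face and its third side. The resulting complex $Y$ collapses to $K$, so it
deformation retracts onto $G$. By Lemma \ref{sat}, $Y$ contains all edges. By
Lemma \ref{retract}, $\pi_1(Y)\to\pi_1(\cH)$ is injective, so the boundary of
each remaining 2-face is null-homotopic in $Y$. Replacing attaching maps by
homotopic ones preserves the homotopy type \cite[Proposition 0.18]{Hat}. Hence
$\cH$ is homotopy equivalent to the wedge of the connected graph $G$ and one
2-sphere for each remaining 2-face.
\end{proof}

A \emph{shelling} is an ordering of the facets (maximal faces) in which each
facet $B$ after the first meets the complex generated by its predecessors in a
pure complex of dimension $|B|-2$. Write $\pure_m(\cH)$ for the subcomplex
generated by the $m$-faces, and $\lk(X)$ for the link of a face $X$. The complex
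is \emph{sequentially Cohen-Macaulay} if $\tilde H_k(\pure_m(\lk(X)))=0$ for all
faces $X$ and all $k<m\leq\dim\lk(X)$.

\begin{theorem}[{\cite[Theorem 5.2]{MRS}}]
For a BRSC $\cH$ of dimension $2$, with $s$ and $r$ as in Theorem \ref{main},
the following are equivalent:
\begin{itemize}
\item[(i)] $\cH$ has a shelling;
\item[(ii)] $\cH$ is sequentially Cohen-Macaulay;
\item[(iii)] $s+r\leq 2$ or $s=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). This holds for all finite simplicial complexes
\cite{BWW,Sta}.

(ii) $\Rightarrow$ (iii). If (iii) fails, there are two nontrivial components
$C_1,C_2$ and a vertex $v$ in neither. Each $C_i$ contains a hyperplane with at
least two vertices, and by Lemma \ref{flats}(iii) this hyperplane contains an
edge $p_iq_i$. Then $p_1q_1p_2$, $p_1q_1v$ and $p_2q_2v$ are faces, so
$p_1,p_2,v$ form a cycle in $\pure_2(\cH)$. Its image under $\rho$ is a cycle of
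length 3 in the graph $G$, which is nonzero in $H_1(G)$. Thus
$\tilde H_1(\pure_2(\cH))\neq 0$, and (ii) fails for $X=\emptyset$.

(iii) $\Rightarrow$ (i). The complex $\cH|_F$ is connected by
Lemma \ref{flats}(iii). It is a graph, since a 2-face in $F$ would form a 3-face
with $w$. Order its edges $e_1,\ldots,e_m$ so that $z\in e_1$ and each later
edge meets an earlier one. Begin a list with
$e_1\cup\{w\},\ldots,e_m\cup\{w\}$, followed by the faces $e_1\cup\{v\}$ for
$v\notin F\cup\{w\}$. Each face after the first meets its predecessors in the
union of one or two of its sides, and together they cover $T$ and all vertices.
Now append, for as long as possible, a new 2-face with at least two sides
already covered. The shelling condition is preserved.

When this stops, let $R$ consist of the covered edges and the edges which are
facets. Then $R$ is saturated and contains $T$. An edge of $G$ outside $T$
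avoids $z$, so by (iii) it joins two trivial components. It is therefore a
facet, because by Lemma \ref{flats}(i) every 2-face has two vertices in a
nontrivial component. By Lemma \ref{sat}, $R$ contains all edges, so every
2-face has been listed. The remaining facets are edges with both ends covered,
and we append them in any order.
\end{proof}

In \cite{MRS}, condition (iii) is stated for the image $\cH_S$ of $\cH$ in
$V/\eta$: its graph of flats should have at most two components, or exactly one
with more than one vertex. This is the same condition. Indeed, $\eta$-equivalent
vertices have equal columns, since zero sets of rows are flats. So the faces of
$\cH$ are the sets which map bijectively onto faces of $\cH_S$, and the flats of
$\cH$, being unions of $\eta$-classes, are the preimages of the flats of
$\cH_S$. The components of the two graphs therefore correspond. The trivial ones
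are those consisting of a single $\eta$-class, and so correspond to the isolated
vertices.

\section{Open problems}

Lemma \ref{sat} concerns only edges and 2-faces, so it does not settle the
questions of \cite[Section 8]{MRS} on homotopy type and shellability in
dimension at least 3. Does it have an analogue for faces of higher dimension,
with a chain of flats in the role of $F$?

\begin{thebibliography}{99}
\bibitem{BWW} A.~Bj\"orner, M.~Wachs and V.~Welker, On sequentially
Cohen-Macaulay complexes and posets, \emph{Israel J. Math.} 169 (2009),
295--316.
\bibitem{Bol} B.~Bollob\'as, Weakly $k$-saturated graphs, in: \emph{Beitr\"age
zur Graphentheorie (Kolloquium, Manebach, 1967)}, Teubner, 1968, pp.~25--31.
\bibitem{CPSTZ} A.~Cohen Antonir, Y.~Peled, A.~Shapira, M.~Tyomkyn and
M.~Zhukovskii, When does a tree activate the random graph?, arXiv:2507.05697,
2025.
\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University
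Press, 2002.
\bibitem{IR} Z.~Izhakian and J.~Rhodes, New representations of matroids and
generalizations, arXiv:1103.0503, 2011.
\bibitem{KPS} D.~Kor\'andi, Y.~Peled and B.~Sudakov, A random triadic process,
arXiv:1503.05072, 2015.
\bibitem{MRS} S.~Margolis, J.~Rhodes and P.~V.~Silva, On the topology of a
boolean representable simplicial complex, arXiv:1510.05113, 2015.
\bibitem{MRS2} S.~Margolis, J.~Rhodes and P.~V.~Silva, Truncated boolean
representable simplicial complexes, arXiv:1904.03843, 2019.
\bibitem{RS} J.~Rhodes and P.~V.~Silva, \emph{Boolean Representations of
Simplicial Complexes and Matroids}, Springer, 2015.
\bibitem{Sta} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd
edition, Birkh\"auser, 1996.
\bibitem{TT} M.~Tancer and M.~Tyomkyn, A note on the computational complexity
of weak saturation, arXiv:2501.12096, 2025.
\bibitem{Wal} C.~T.~C.~Wall, Finiteness conditions for CW-complexes,
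\emph{Ann. of Math.} 81 (1965), 56--69.
\end{thebibliography}

\end{document}
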